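\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathsf C}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Iwasawa modules of cyclotomic towers of function fields]{The structure of Iwasawa modules in cyclotomic towers\\ of function fields and the conjectures of Iwasawa and Greenberg}
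\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a global function field of characteristic $p$, let $k_\infty/k$ be its Carlitz--Hayes cyclotomic pro-$p$ extension of conductor $\p^\infty$, and let $K/k$ be any finite separable extension. We prove the analogues of three central conjectures of Iwasawa theory for the tower $Kk_\infty/K$, at every sufficiently large $\Z_p^d$--level. The $\mu$--invariant vanishes if $K/k$ is tamely ramified at infinity (Iwasawa's conjecture). The Iwasawa module of ideal class groups is pseudo-null if $K$ is totally real (Greenberg's conjecture). The Iwasawa module of divisor class groups is always semisimple away from $p$. For Galois extensions of degree prime to $p$ we determine the modules up to pseudo-isomorphism: in suitable coordinates on the Iwasawa algebra, their isotypic pieces are cokernels of matrices of independent variables. As an application, the corresponding $p$--adic Artin $L$--functions are units or irreducible, and are pairwise coprime. All of these results come from one surjectivity theorem for cup products with Artin--Schreier classes.
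\end{abstract}

\maketitle

\section{\bf Introduction}

Greither and Popescu \cite{GP} proved that the $p$--adic realization of the Picard $1$--motive of an abelian cover of curves is projective over the group ring, and that an equivariant $L$--function generates its Fitting ideal. Results of this kind lead to main conjectures in towers of function fields \cite{ABBL, BC, BP} and of number fields \cite{GP2}. A main conjecture identifies two objects, but it does not say what either one looks like. For the cyclotomic $\Z_p$--extension of a number field, that question is the subject of three classical conjectures. They predict that $\mu=0$ (Iwasawa; this is the hypothesis of \cite{GP2}), that the Iwasawa module of a totally real field is pseudo-null (Greenberg \cite{Gr}), and that the Iwasawa module is semisimple (see \cite{CL}). This paper proves the analogues of all three for cyclotomic towers of function fields.

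Let $k$ be a global function field of characteristic $p$, with two distinct places $\p$ and $\infty$. Let $k_\infty$ be the maximal abelian pro-$p$ extension of $k$ which is unramified outside $\p$ and in which $\infty$ splits completely. For $k=\F_q(\theta)$, this is the pro-$p$ part of the field of $\p$--power torsion points of the Carlitz module. The group $\Gamma:=\Gal(k_\infty/k)$ is a product of infinitely many copies of $\Z_p$. In order to stay with Noetherian rings, we work with its quotients $\Gamma'\simeq\Z_p^d$, $d\geq 2$, which we call {\it levels}. A statement holds {\it at all large levels} if it holds at every level which dominates some fixed one. For a finite separable extension $K/k$ and a level $\Gamma'$, let $X_K$ and $A_K$ be the inverse limits of the $p$--parts of the degree zero divisor class groups and of the ideal class groups in the corresponding tower over $K$. They are modules over $\Z_p[[\Gamma']]$.
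\medskip

{\it First,} we prove that the following hold at all large levels (see Theorem \ref{main}).
\begin{enumerate}
\item If $K/k$ is tamely ramified at $\infty$, then $\mu(X_K)=0$.
\item If $\infty$ splits completely in $K$, then $A_K$ is pseudo-null.
\item For every $K$, the module $X_K$ is torsion, and it is semisimple at every height one prime other than $(p)$.
\end{enumerate}
The extension $K/k$ need not be Galois, its degree is arbitrary, and it may be wildly ramified at any place other than $\infty$. The hypothesis in (1) cannot be dropped (see Remark \ref{wild}).
\medskip

{\it Second,} we determine the modules themselves when $K/k$ is Galois of degree prime to $p$. To every irreducible representation $\rho$ of $\Gal(K/k)$, realized over a $p$--adic ring $O$, we attach a module $\fX(\rho)$ which accounts for the $\rho$--part of $X_K$. We show that at all large levels there are coordinates on $O[[\Gamma']]$ in which
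$$\fX(\rho)\simeq\coker\big(Y^{\rho}_{jl}\big)_{1\leq j,l\leq r_\rho}\,,$$
where the $Y^\rho_{jl}$, for all $\rho$, $j$ and $l$, are {\it distinct variables} (see Theorem \ref{structure}). Thus the module depends only on an integer $r_\rho$, which is computed at the bottom of the tower. Ideal class groups are described in the same way by rectangular matrices. It follows that the $p$--adic $L$--function of $\rho$ is a unit or is irreducible (see Corollary \ref{Lfunctions}).
\medskip

The closest earlier result is the analogue of the Ferrero--Washington theorem \cite{FW} proved by Angl\`es, Bandini, Bars and Longhi \cite{ABBL}. It treats the field of $\p$--torsion points of the Carlitz module over $\F_q(\theta)$, and it rests on explicit power sums. We know of no earlier result of type (1) for non-abelian $K/k$, and of none of type (2) or (3) in these towers. General geometric $\Z_p$--extensions can have $\mu>0$, by Gold and Kisilevsky \cite{GK}. The recent theorem of Ray \cite{Ray} concerns $\ell$--adic coefficients with $\ell\neq p$, which is a different problem.

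Our method is infinitesimal. An Iwasawa module is presented by a matrix, and the derivative of this matrix at a character is a cup product, as in \cite{Ne, MR}. The idea of proving generic vanishing from such derivatives is due to Green and Lazarsfeld \cite{GL}. We prove that the cup product map is {\it surjective}, for every irreducible Galois representation in characteristic $0$ or $p$ (see Theorem \ref{petri}). This is an arithmetic counterpart of the injectivity of the Petri map in Brill--Noether theory. Its source, Lemma \ref{density}, is related to Kisilevsky's local Leopoldt theorem \cite{Ki}. Tan \cite{Tan} and Kueh, Lai and Tan \cite{KLT} used that theorem to show that refined regulators of units become irreducible in large $\Z_p^d$--extensions. Here the same phenomenon is established for Selmer groups with arbitrary coefficients, inside a tower which is fixed independently of those coefficients.

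The proofs use the infinite dimensionality of $H^1(k_\p,\F_p)$. They therefore give no information on the original conjectures for number fields.

\section{\bf Cyclotomic towers, Selmer complexes and Iwasawa modules}

\subsection{\bf The tower.}
Let $C$ be the smooth projective curve of $k$, let $k_s$ be a separable closure of $k$, and put $G_k:=\Gal(k_s/k)$. For every place $v$ we fix a decomposition group $D_v\subseteq G_k$, with inertia group $I_v$ and arithmetic Frobenius $\Fr_v$. All homomorphisms and cochains on profinite groups are continuous.

\begin{lemma}\label{tower}
The group $\Gamma$ is a product of countably many copies of $\Z_p$. The inertia group of $\p$ is open in $\Gamma$. The elements $\Fr_v$, for $v\neq\p,\infty$, are linearly independent in $\Gamma/\Gamma^p$.
\end{lemma}
\begin{proof}
Write $C\setminus\{\p\}={\rm Spec}\,B$. By Artin--Schreier theory, $H^1({\rm Spec}\,B,\F_p)=B/\{g^p-g\}$, which is countably infinite, and $H^2({\rm Spec}\,B,\F_p)=0$. So the maximal pro-$p$ quotient of $\pi_1({\rm Spec}\,B)$ is free, and its abelianization $\widetilde\Gamma$ is isomorphic to $\Z_p^{\mathbb N}$. The character attached to $g\in B$ sends $\Fr_v$ to the absolute trace of $g(v)$. By the Chinese remainder theorem, the $\Fr_v$ with $v\neq\p$ are independent in $\widetilde\Gamma/\widetilde\Gamma^p$. Since $\Gamma=\widetilde\Gamma/\Fr_\infty^{\Z_p}$, the first and last claims follow. The quotient of $\Gamma$ by inertia is the $p$--part of the finite group $\Pic(C\setminus\{\infty\})$.
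\end{proof}

In particular, the levels form a directed set, and every homomorphism $\Gamma\to\Z_p$ factors through a level. Moreover, a homomorphism $\Gamma\to\F_p$ which kills finitely many given $\Fr_v$ lifts to a homomorphism $\Gamma\to\Z_p$ which kills them too.

\subsection{\bf Selmer complexes.}
Let $O$ be either the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$, or a finite field of characteristic $p$. Let $\F$ be its residue field. For a level $\Gamma'$ we put $\Lambda:=O[[\Gamma']]$ and denote its maximal ideal by $\m$.

\begin{definition}
A {\rm representation} is a free $O$--module $T$ of finite rank with a continuous action of $G_k$, unramified outside a finite set $S\supseteq\{\p,\infty\}$. A {\rm system of stalks} for $T$ is a family of $D_v$--stable $O$--direct summands $T_v\subseteq T^{I_v}$, for $v\in S$, with $T_\p=0$. The {\rm standard} system has $T_v=T^{I_v}$ for all $v\neq\p$. The {\rm strict} system agrees with the standard one, except that $T_\infty=0$.
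\end{definition}

Put $U:=C\setminus S$ and $\Pi:=\pi_1(U)$. By Artin--Schreier theory, $U$, $\Pi$ and the groups $D_v$ have no cohomology in degrees $\geq2$ with finite $p$--primary coefficients.

Let $N$ be a finite $\Lambda$--module, on which $G_k$ acts through $\Gamma'\subset\Lambda^\times$. Put $M:=T\otimes_ON$ and $M_v:=T_v\otimes_ON$. There is a constructible sheaf $\cF(N)$ on $C$ which is $M$ on $U$ and has stalk $M_v$ at $v\in S$. By excision, its cohomology is that of the complex
$$\sC^n(N):=C^n(\Pi,M)\oplus\bigoplus_{v\in S}C^n(D_v/I_v,M_v)\oplus\bigoplus_{v\in S}C^{n-1}(D_v,M),$$
$$d(f,(u_v),(w_v)):=\big(\delta f,\ (\delta u_v),\ (f|_{D_v}-u_v-\delta w_v)\big),$$
where $C^\bullet$ denotes inhomogeneous cochains. We use the same formulas when $M$ is a finitely generated $\Z_p$--module or a finite dimensional $\Q_p$--vector space. If all the $M_v$ are zero, we omit the middle component and write $H^n_c(M)$ for the cohomology. Note that $H^3_c(M)=0$, so $H^2_c$ is right exact.

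\begin{lemma}\label{normalize}
Every class $x\in H^1(\sC)$ has a representative $(c,(u_v),(w_v))$ with $w_\p=0$. The cocycle $c=c_x$ depends only on $x$ and vanishes on $D_\p$. Moreover, the following hold.
\begin{enumerate}
\item If $M_v=M^{I_v}$ for all $v\neq\p$, then $x\mapsto c_x$ is injective. If the same holds except that $M_\infty=0$, then its kernel is $M^{D_\infty}$.
\item The natural map $H^2_c(M)\to H^2(\sC)$ is onto. For each $v\in S$, it kills the class $[c_x]_v$ of the cocycle whose only nonzero component is $c_x|_{D_v}\in C^1(D_v,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coboundary of $(m,(m_v))\in\sC^0$ is $(\delta m,(\delta m_v),(m-m_v))$, and $m_\p=0$. This gives the existence and uniqueness of $c_x$. The cocycle condition reads $c|_{D_v}=u_v+\delta w_v$, so $c|_{D_\p}=0$.

If $c=0$, then $\delta w_v=-u_v$ vanishes on $I_v$, that is, $w_v\in M^{I_v}$. When $M_v=M^{I_v}$, the components at $v$ are therefore removed by a coboundary. When $M_\infty=0$, what remains is an arbitrary $w_\infty\in M^{D_\infty}$. This proves (1).

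The map in (2) is onto because $H^2(D_v/I_v,M_v)=0$. The cochain with components $-u_v$ and $-w_v$ at $v$, and no others, has coboundary representing $[c_x]_v$.
\end{proof}

\begin{lemma}\label{matrix}
For every system of stalks there is a square matrix $\Phi$, with entries in $\m$, such that $\sC(N)$ is functorially quasi-isomorphic to the complex $N^r\overset{\Phi}\longrightarrow N^r$ in degrees $1$ and $2$.
\end{lemma}
\begin{proof}
The cohomology of $\cF(\F)$ on $C\otimes_{\F_p}\overline{\F}_p$ is finite, and it vanishes in degrees $\geq2$ because $C$ is a proper curve and the sheaf is $p$--torsion (see \cite{Mi}, Chpt.~VI). It also vanishes in degree $0$, because the sheaf has no punctual sections and has zero stalk at $\p$. So $\sC(\F)$ has cohomology only in degrees $1$ and $2$. These two groups are the kernel and cokernel of $\Fr-1$ on a finite dimensional space, so they have the same dimension $r$.

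The complex $\sC(\Lambda/\m^n)$ consists of free $\Lambda/\m^n$--modules, and $\sC(N)=\sC(\Lambda/\m^n)\otimes N$ if $\m^nN=0$. Choose a graded complement to the cocycles in $\sC(\F)$, and lift a basis of it compatibly to all the $\sC(\Lambda/\m^n)$. The lifts and their coboundaries span a contractible subcomplex. The quotient is free, of rank $r$ in degrees $1$ and $2$ and zero elsewhere, and its differential is zero modulo $\m$. Now let $n\to\infty$.
\end{proof}

By passing to limits, the lemma also applies to $N=\Lambda$, to its Pontrjagin dual $\Lambda^\vee$, and to the $p$--adic $\Lambda$--algebras used in \S4.

\subsection{\bf Iwasawa modules.}
From now on $\cF$ and $\cF'$ denote the sheaves given by the standard and the strict stalks, respectively. We write $\Phi(T)$ for the matrix attached to $\cF$.

\begin{definition}
We let $\fX(T)$ be the Pontrjagin dual of $H^1(C,\cF(\Lambda^\vee))$, and $\fA(T)$ the Pontrjagin dual of the subgroup of classes which restrict to zero at the closed point $\infty$. We put $\Theta(T):=\det\Phi(T)$.
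\end{definition}

Thus $\fA(T)$ is a quotient of $\fX(T)$, and
$$\fX(T)\simeq\coker\big({}^t\Phi(T)\big),\qquad \Fit_\Lambda(\fX(T))=(\Theta(T)).$$

\begin{lemma}\label{rectangular}
Assume that $D_\infty$ acts on $T$ through a finite group of order prime to $p$, and let $t$ be the rank of $T^{D_\infty}$. There is an $(s+t)\times s$ matrix $\Psi(T)$ with entries in $\m$ such that, functorially in $N$, the map $\Psi(T):N^s\to N^{s+t}$ has kernel $H^1(C,\cF'(N))/(T^{D_\infty}\otimes N)$ and cokernel $H^2(C,\cF'(N))$. We have $\fA(T)\simeq\coker({}^t\Psi(T))$.
\end{lemma}
\begin{proof}
Since $D_\infty$ acts trivially on $N$, we have $H^0(\infty,\cF(N))=T^{D_\infty}\otimes N$. This gives an exact sequence
$$0\longrightarrow T^{D_\infty}\otimes N\longrightarrow H^1(C,\cF'(N))\longrightarrow H^1(C,\cF(N))\longrightarrow H^1(\infty,\cF(N)).$$
Let $\Phi'$ be the matrix attached to $\cF'$, of size $r'$. The first map is induced by a map $T^{D_\infty}\otimes\Lambda\to\ker\Phi'\subseteq\Lambda^{r'}$. This is injective modulo $\m$, so its image is a direct summand of $\Lambda^{r'}$. Let $\Psi(T)$ be the map which $\Phi'$ induces on the quotient.
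\end{proof}

\begin{remark}\label{functorial}{\rm
The matrices at one level specialize to the matrices at any smaller level. So the Fitting ideals of $\fX(T)$, and those of $\fA(T)$ in the situation of Lemma \ref{rectangular}, are compatible as the level varies. The constructions commute with direct sums and with finite extensions of $O$. Since they are functorial in $T$, the modules $\fX(T)[1/p]$ and $\fA(T)[1/p]$ depend only on $T[1/p]$.}
\end{remark}

Let $K/k$ be finite and separable. Let $k_n$ be the fixed field of the kernel of $\Gamma\to\Gamma'/\Gamma'^{p^n}$, and let $Z_n$ be the (possibly disconnected) smooth projective curve with ring of functions $K\otimes_kk_n$. Let $\mathcal O_n$ be the ring of functions on $Z_n$ which are regular away from the points above $\infty$. We define
$$X_K:=\varprojlim_n\Pic^0(Z_n)\otimes\Z_p,\qquad A_K:=\varprojlim_n\Cl(\mathcal O_n)\otimes\Z_p,$$
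with respect to the norm maps. Let $T_K$ be the permutation representation of $G_k$ on $\Hom_k(K,k_s)$, with coefficients in $\Z_p$.

\begin{proposition}\label{compare}
Up to the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$, there are pseudo-isomorphisms $X_K\to\fX(T_K)$ and $A_K\to\fA(T_K)$.
\end{proposition}
\begin{proof}
Let $\mathcal S_n$ be the set of points of $Z_n$ above $\p$. Away from $\p$, the sheaf $\cF(\Lambda^\vee)$ is the limit of the direct images of $\Q_p/\Z_p$ from the curves $Z_n$. So its first cohomology group is $\varinjlim H^1_c(Z_n\setminus\mathcal S_n,\Q_p/\Z_p)$. With coefficients $\Q_p/\Z_p$, we have exact sequences
$$H^0(\mathcal S_n)\longrightarrow H^1_c(Z_n\setminus\mathcal S_n)\longrightarrow H^1(Z_n)\longrightarrow H^1(\mathcal S_n).$$
By class field theory, the dual of $H^1(Z_n)$ is $\Pic(Z_n)\otimes\Z_p$. The dual of the subgroup of classes which vanish above $\infty$ is $\Cl(\mathcal O_n)\otimes\Z_p$. The number of components of $Z_n$ is bounded, and so is $|\mathcal S_n|$, by Lemma \ref{tower}. In the limit we obtain maps whose kernels and cokernels are finitely generated over $\Z_p$. Such modules are pseudo-null, since $d\geq2$.
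\end{proof}

\begin{remark}{\rm
By flat duality and Proposition 2.9 of \cite{GP}, the dual of $H^1_c(Z_n\setminus\mathcal S_n,\Q_p/\Z_p)$ is the module of Frobenius coinvariants of the $p$--adic realization of the Picard $1$--motive of $(Z_n,\mathcal S_n)$. So $\fX(T_K)$ is the limit of these coinvariants. We will not need this description.}
\end{remark}

\section{\bf Cup products with Artin--Schreier classes}

The following lemma is an analogue of Kronecker's theorem that a line lying in no proper rational subspace is dense in the torus.

\begin{lemma}\label{density}
Let $P$ be a finite $\F_p[\Pi]$--module, generated by an element $e$ which is fixed by $D_\p$. Then the map
$$H^1(\Pi,P)\oplus\Hom(D_\p,\F_p)\longrightarrow\bigoplus_{v\in S}H^1(D_v,P),$$
given by restriction on the first summand and by $\alpha\mapsto\alpha e\in H^1(D_\p,P)$ on the second, is surjective.
\end{lemma}
\begin{proof}
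Let $\cE$ be the vector bundle on $U$ obtained from $P\otimes_{\F_p}\mathcal O$ by \'etale descent, and let $\varphi$ be its endomorphism induced by the $p$--th power map of $\mathcal O$. Put $\cE_v:=\cE(U)\otimes_{\mathcal O(U)}k_v$. The Artin--Schreier sequence $0\to P\to\cE\overset{\varphi-1}\longrightarrow\cE\to0$ gives
$$H^1(\Pi,P)=\cE(U)/(\varphi-1)\cE(U),\qquad H^1(D_v,P)=\cE_v/(\varphi-1)\cE_v.$$
The element $e$ lies in $\cE_\p$, and $\alpha\mapsto\alpha e$ is induced by the map $k_\p\to\cE_\p$, $f\mapsto fe$. Since $\varphi$ is contracting near $0$, the group $(\varphi-1)\cE_v$ contains a lattice $L_v$. These lattices extend $\cE$ to a vector bundle $\overline\cE$ on $C$. It suffices to show that $k_\p e$ maps onto the finite group
$$H^1(C,\overline\cE)=\Big(\bigoplus_{v\in S}\cE_v/L_v\Big)\Big/\cE(U).$$

By Serre duality, every $\F_p$--linear form on this group is $(s_v)\mapsto\sum_v{\rm Tr}\,{\rm Res}_v\,\eta(s_v)$, for some $\eta\in\Hom(\overline\cE,\Omega_C)$. Assume that the form kills $k_\p e$. Then $\eta(e)=0$ in $\Omega_k\otimes_kk_\p$. Now, $\eta$ is defined over $k$, so it induces a $G_k$--equivariant, $k_s$--linear map
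$$P\otimes_{\F_p}k_s\longrightarrow\Omega_k\otimes_kk_s.$$
This map kills $e$, since $k_s$ embeds in a separable closure of $k_\p$. Therefore it kills the orbit of $e$, which spans $P$. So $\eta=0$.
\end{proof}

Let $\fa$ be the group of homomorphisms $\Gamma\to\Z_p$ which vanish on $D_v$ for all $v\in S\setminus\{\p\}$. Let $c:\Pi\to M$ be a cocycle which vanishes on $D_\p$. For $a\in\fa$, the cocycle
$$(a\cup c)(g,h):=a(g)\,gc(h)$$
vanishes on $D_v\times D_v$ for every $v\in S$. So $(a\cup c,0)$ defines a class $[a\cup c]\in H^2_c(M)$. We also have the local classes $[c]_v\in H^2_c(M)$, defined as in Lemma \ref{normalize}.

\begin{proposition}\label{generate}
Let $M$ be a finitely generated $\Z_p$--module, free or killed by $p$, with a continuous action of $\Pi$. Let $c:\Pi\to M$ be a cocycle which vanishes on $D_\p$ and whose values generate $M$ over $\Z_p$. Then the $\Z_p$--module $H^2_c(M)$ is generated by the classes $[a\cup c]$, for $a\in\fa$, and $[c]_v$, for $v\in S$.
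\end{proposition}
\begin{proof}
The module $H^2_c(M)$ is finitely generated, and $H^2_c(M)/p=H^2_c(M/p)$. By Nakayama's lemma we may assume that $pM=0$.
\medskip

\noindent{\bf Step 1.} Let $P:=M\oplus\F_pe$, with $ge:=e+c(g)$ for $g\in\Pi$. Then $e$ is fixed by $D_\p$ and generates $P$. Since $H^2(\Pi,M)=0$, every class in $H^2_c(M)$ is represented by $(0,(\beta_v))$, where $\beta_v:D_v\to M$ are cocycles. By Lemma \ref{density}, there are a cocycle $\widetilde b:\Pi\to P$, a homomorphism $\alpha:D_\p\to\F_p$, and elements $m_v\in M$ and $\lambda_v\in\F_p$, such that
$$\widetilde b|_{D_v}=\beta_v+\delta(m_v+\lambda_ve)\quad(v\neq\p),\qquad \widetilde b|_{D_\p}=\beta_\p+\alpha e+\delta(m_\p+\lambda_\p e).$$
Write $\widetilde b=b+ae$, where $b$ takes values in $M$. Then $a:\Pi\to\F_p$ is a homomorphism. Since $\delta e=c$ takes values in $M$, we find that $a$ vanishes on $D_v$ for all $v\in S\setminus\{\p\}$, and that
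\begin{equation}\label{local}
b|_{D_v}=\beta_v+\delta m_v+\lambda_v\,c|_{D_v}\qquad\text{for all }v\in S.
\end{equation}
In particular $a$ factors through $\Gamma$, and by Lemma \ref{tower} it is the reduction of an element of $\fa$.
\medskip

\noindent{\bf Step 2.} The cocycle identity for $\widetilde b$ says that $\delta b(g,h)=-a(h)c(g)$. The cochain $ac:g\mapsto a(g)c(g)$ satisfies
$$\delta(ac)(g,h)=-a(g)\,gc(h)-a(h)c(g),$$
and it vanishes on $D_v$ for every $v\in S$. Therefore
$$d(b-ac,\,0)=\big(a\cup c,\ (b|_{D_v})\big).$$
Together with (\ref{local}), this shows that the class of $(0,(\beta_v))$ equals $-[a\cup c]-\sum_v\lambda_v[c]_v$.
\end{proof}

Now let $E$ be a finite extension of $\F_p$ or of $\Q_p$, and let $V$ be a finite dimensional continuous $E$--representation of $\Pi$. Give $V$ its standard or its strict stalks. Let $\mathcal H^1(V)$ be the space of cocycles $c_x$, for $x\in H^1(\sC)$, and put $\mathcal H^2(V):=H^2(\sC)$. Both spaces are finite dimensional, by Lemma \ref{matrix}. The next theorem is the main result of this section.

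\begin{theorem}\label{petri}
Let $V_1,\dots,V_m$ be absolutely irreducible and pairwise non-isomorphic. Then the map
$$\fa\otimes_{\Z_p}E\longrightarrow\bigoplus_{i=1}^m\Hom_E\big(\mathcal H^1(V_i),\mathcal H^2(V_i)\big),\qquad a\longmapsto\big(c\mapsto[a\cup c]\big),$$
is surjective.
\end{theorem}
\begin{proof}
Choose a basis $c_{i1},\dots,c_{ih_i}$ of $\mathcal H^1(V_i)$ and put $V:=\bigoplus_iV_i^{h_i}$. Then $c:=(c_{ij})$ lies in $\mathcal H^1(V)$. The map in the statement becomes $a\mapsto[a\cup c]\in\mathcal H^2(V)$.

Let $M$ be the $\Z_p$--submodule of $V$ generated by the values of $c$. It is finitely generated, because $c$ has compact image. It is $\Pi$--stable, because $gc(h)=c(gh)-c(g)$. We claim that $M$ spans $V$ over $E$. Otherwise some nonzero $E[\Pi]$--linear map $V\to V_i$ would kill $M$. By Schur's lemma, this would give a nontrivial relation $\sum_j\lambda_jc_{ij}=0$, which is impossible.

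Since $H^2_c$ is right exact, the image of $H^2_c(M)$ spans $H^2_c(V)$ over $E$. By Lemma \ref{normalize}(2), the map $H^2_c(V)\to\mathcal H^2(V)$ is onto and kills the classes $[c]_v$. Proposition \ref{generate} now shows that the classes $[a\cup c]$ span $\mathcal H^2(V)$.
\end{proof}

\section{\bf The structure of the Iwasawa modules}

\subsection{\bf The local structure at a point.}
A {\it point} $\kappa$ is one of the following.
\begin{itemize}
\item The {\it closed point} $\Lambda\to E:=\F$. In this case we put $\widehat\Lambda_\kappa:=\F[[\Gamma']]$.
\item When $O$ has characteristic $0$, a {\it $p$--adic point}. This is a continuous $O$--algebra homomorphism from $\Lambda$, at some level, to a finite extension $E$ of $O[1/p]$. It is also a point at all larger levels. We let $\widehat\Lambda_\kappa$ be the completion of $\Lambda\otimes_OE$ at the kernel of $\kappa$.
\end{itemize}
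In both cases $\widehat\Lambda_\kappa$ is a power series ring over $E$ in $d$ variables. Its tangent space is $\Hom(\Gamma',\Z_p)\otimes E$, where $a$ corresponds to the homomorphism
\begin{equation}\label{tangent}
\Lambda\longrightarrow E[\epsilon]/(\epsilon^2),\qquad\gamma\longmapsto\kappa(\gamma)(1+a(\gamma)\epsilon).
\end{equation}
Two matrices are {\it equivalent} if they differ by invertible row and column operations.

\begin{proposition}\label{localstructure}
Let $\kappa$ be a point, and let $T_1,\dots,T_m$ be representations. Assume that the specializations $V_i:=T_i\otimes_OE(\kappa)$ are absolutely irreducible and pairwise non-isomorphic. If $\kappa$ is the closed point, assume also that $T_i^{I_v}\to V_i^{I_v}$ is onto for all $v\neq\p$. Then the following hold at all large levels.
\begin{enumerate}
\item Over $\widehat\Lambda_\kappa$, each $\Phi(T_i)$ is equivalent to the direct sum of an identity matrix and a matrix $\Phi_i^0$ which vanishes at $\kappa$. The entries of all the $\Phi^0_i$, taken together, are part of a regular system of parameters.
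\item The same is true of the matrices $\Psi(T_i)$, if the $T_i$ satisfy the hypothesis of Lemma \ref{rectangular}.
\end{enumerate}
\end{proposition}
\begin{proof}
Over a local ring, every matrix is equivalent to such a direct sum. Our assumptions ensure that the stalks of $T_i$ specialize to the standard (or strict) stalks of $V_i$. By Lemmas \ref{normalize}(1), \ref{matrix} and \ref{rectangular}, the source and target of $\Phi^0_i$ at $\kappa$ are then $\mathcal H^1(V_i)$ and $\mathcal H^2(V_i)$. Here we use standard stalks for (1) and strict stalks for (2).

The derivative of $\Phi^0_i$ in the direction $a$ is the connecting homomorphism attached to the sequence $0\to E\to E[\epsilon]/(\epsilon^2)\to E\to0$ of $\Lambda$--modules given by (\ref{tangent}). We compute it for $a\in\fa$. Take a cocycle $(c,(u_v),(w_v))$ with $w_\p=0$, and lift it as a cochain independent of $\epsilon$. The deformation is trivial on $D_v$ for $v\in S\setminus\{\p\}$, and $u_\p=w_\p=0$. So the coboundary of the lift is $\epsilon\,(a\cup c,0,0)$. Hence the derivative is the map $c\mapsto[a\cup c]$.

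By Theorem \ref{petri}, there are finitely many $a\in\fa$ whose derivatives span $\bigoplus_i\Hom_E(\mathcal H^1(V_i),\mathcal H^2(V_i))$. At any level through which they all factor, the linear parts of the entries of the $\Phi^0_i$ are therefore linearly independent.
\end{proof}

We will use two standard facts on a matrix whose entries are distinct variables of a power series ring over $E$ or over $O$ (see \cite{BV}). If the matrix is square and nonempty, its determinant is irreducible. If it has size $(s+t)\times s$ with $s\geq1$, its maximal minors generate an ideal of height $t+1$.

In the rest of this section $O$ has characteristic $0$, except where we reduce modulo $\varpi$.

\begin{theorem}\label{structure}
Let $T_1,\dots,T_m$ be representations whose reductions $W_i$ are absolutely irreducible and pairwise non-isomorphic. Assume that $T_i^{I_v}\to W_i^{I_v}$ is onto for all $v\neq\p$. Put $r_i:=\dim_\F\mathcal H^1(W_i)$, for the standard stalks. Then the following hold at all large levels.
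\begin{enumerate}
\item There is an isomorphism of $\Lambda$ with a power series ring over $O$ under which each $\fX(T_i)$ is the cokernel of an $r_i\times r_i$ matrix, and the entries of all these matrices are distinct variables. In particular, $\Theta(T_i)$ is a unit if $r_i=0$ and is irreducible otherwise, and the $\Theta(T_i)$ are pairwise coprime.
\item Assume that $D_\infty$ acts on each $T_i$ through a finite group of order prime to $p$, and let $t_i$ be the rank of $T_i^{D_\infty}$. Then there is also such an isomorphism under which each $\fA(T_i)$ is the cokernel of an $s_i\times(s_i+t_i)$ matrix, again with all entries distinct variables. In particular, $\fA(T_i)$ is zero or has support of codimension $t_i+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{localstructure} at the closed point. The matrices $\Phi(T_i)$ have entries in $\m$, so no identity block occurs. Their entries, together with $\varpi$, are therefore part of a regular system of parameters $\varpi,y_1,\dots,y_d$ of $\Lambda$. The continuous $O$--algebra map $O[[Y_1,\dots,Y_d]]\to\Lambda$ given by $Y_j\mapsto y_j$ is an isomorphism. The same argument applies to the $\Psi(T_i)$.
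\end{proof}

All these hypotheses hold for the absolutely irreducible representations of a finite Galois group of order prime to $p$. In the next two subsections we remove the restriction on the order.

\subsection{\bf The prime $(\varpi)$.}

\begin{theorem}\label{mu}
Let $T$ be a representation on which $I_\infty$ acts through a finite group of order prime to $p$. Then $\varpi\nmid\Theta(T)$ at all large levels. Equivalently, $\fX(T)$ is torsion and has $\mu$--invariant $0$.
\end{theorem}
\begin{proof}
Put $\overline T:=T/\varpi T$ and $\overline\Lambda:=\F[[\Gamma']]$. For a representation $W$ over $\F$ with stalks $(W_v)$, write $H^2(W,(W_v))$ for the $\overline\Lambda$--module $H^2(\sC(\overline\Lambda))$. By Lemma \ref{matrix}, we have to show that $H^2(\overline T,(\overline T_v))$ is torsion, where $\overline T_v:=T^{I_v}/\varpi T^{I_v}$ for $v\neq\p$.

After enlarging $O$, choose a composition series of $\overline T$ with absolutely irreducible factors. The stalks $\overline T_v$ induce a system of stalks $(W_v)$ on each factor $W$. By the long exact cohomology sequences, it suffices to show that each $H^2(W,(W_v))$ is torsion.

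For $v\neq\p$, put $Q_v:=W^{I_v}/W_v$. Comparison with the standard stalks gives an exact sequence
$$\bigoplus_{v\in S\setminus\{\p\}}H^1(D_v/I_v,\,Q_v\otimes\overline\Lambda)\longrightarrow H^2(W,(W_v))\longrightarrow\overline\Lambda^{\,r}/\Phi(W)\overline\Lambda^{\,r}.$$
At all large levels, $\det\Phi(W)\neq0$ by Proposition \ref{localstructure}. So the module on the right is torsion.

We have $Q_\infty=0$, because taking invariants under a group of order prime to $p$ is exact. For the other places $v$, the image $\gamma_v$ of $\Fr_v$ in $\Gamma'$ is nontrivial at all large levels, by Lemma \ref{tower}. It is then transcendental over $\F$. The summand at $v$ is killed by $\det(\gamma_v\Fr_v-1\mid Q_v)$, which is a nonzero polynomial in $\gamma_v$. So the module on the left is torsion too.
\end{proof}

\subsection{\bf The other primes of height one.}
Proposition \ref{localstructure} applies to each $p$--adic point, but the level which it requires depends on the point. The following compactness argument gives one level which works for all points.

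\begin{lemma}\label{compact}
Let $e\geq1$. Assume that we are given ideals $J\subseteq\Lambda$ at all large levels, compatible under the projections and not contained in $(\varpi)$. Assume that for each $p$--adic point $\kappa$, at all large levels, there is no non-unit $g\in\widehat\Lambda_\kappa$ with $J\widehat\Lambda_\kappa\subseteq(g^e)$. Then, at all large levels, there is no non-unit $f\in\Lambda$ with $J\subseteq(f^e)$.
\end{lemma}
\begin{proof}
At each level consider the set $\{f\in\m\mid J\subseteq(f^e)\}$. It is closed in $\m$, since $\Lambda$ is compact. These sets form an inverse system. If one of them is empty, so are those at all larger levels, and we are done.

Otherwise, by compactness, there is a compatible family $(f_{\Gamma'})$ of elements of these sets. Fix a level $\Gamma'$. The element $f_{\Gamma'}$ is a non-unit not divisible by $\varpi$, so it lies in a maximal ideal of $\Lambda[1/p]$. In other words, it vanishes at a $p$--adic point $\kappa$. At every larger level $\Gamma''$, the image of $f_{\Gamma''}$ in $\widehat\Lambda_\kappa$ is then a non-unit $g$ with $J\widehat\Lambda_\kappa\subseteq(g^e)$. This contradicts the assumption.
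\end{proof}

\begin{theorem}\label{squarefree}
Let $T_1,\dots,T_m$ be representations such that the $T_i[1/p]$ are absolutely irreducible and pairwise non-isomorphic. At all large levels, $\Theta:=\prod_i\Theta(T_i)$ is a power of $\varpi$ times a nonzero square-free element of $\Lambda$.
\end{theorem}
\begin{proof}
Twisting by a character preserves the hypothesis. So Proposition \ref{localstructure} applies at every $p$--adic point $\kappa$. At all large levels, it shows that the image of $\Theta$ in $\widehat\Lambda_\kappa$ is a unit times a product of determinants in disjoint sets of variables. This image is nonzero and square-free. In particular, taking for $\kappa$ the trivial character, $\Theta\neq0$ at all large levels.

The exponent $\mu$ of $\varpi$ in $\Theta$ does not increase with the level, so it is constant at all large levels. The ideals $J:=(\varpi^{-\mu}\Theta)$ are then compatible. Apply Lemma \ref{compact} with $e=2$.
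\end{proof}

\begin{theorem}\label{pseudonull}
Let $T$ be a representation on which $D_\infty$ acts through a finite group of order prime to $p$. Assume that $T[1/p]$ is a direct sum of absolutely irreducible representations, each of which has a nonzero $D_\infty$--fixed vector. Then $\fA(T)$ is pseudo-null at all large levels.
\end{theorem}
\begin{proof}
The module $\fA(T)$ is a quotient of $\fX(T)$. By Theorem \ref{mu}, its Fitting ideal $J$ is not contained in $(\varpi)$ at large levels. For the other height one primes, Remark \ref{functorial} allows us to assume that $T[1/p]$ is absolutely irreducible.

Let $\kappa$ be a $p$--adic point. By Proposition \ref{localstructure}(2), at all large levels, $J\widehat\Lambda_\kappa$ is the unit ideal or the ideal of maximal minors of an $(s'+t)\times s'$ matrix of variables. Here $t\geq1$, so in the second case the ideal has height at least $2$. Lemma \ref{compact}, with $e=1$, shows that $J$ lies in no proper principal ideal. Since $\Lambda$ is factorial, $J$ lies in no prime of height one.
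\end{proof}

\section{\bf Applications to class groups and $p$--adic $L$--functions}

\subsection{\bf The conjectures of Iwasawa and Greenberg.}
We can now prove the results announced in the introduction.

\begin{theorem}\label{main}
Let $K/k$ be a finite separable extension. The following hold at all large levels.
\begin{enumerate}
\item {\rm(``Iwasawa's conjecture'')} If $K/k$ is tamely ramified at $\infty$, then $\mu(X_K)=0$.
\item {\rm(``Greenberg's conjecture'')} If $\infty$ splits completely in $K$, then $A_K$ is pseudo-null.
\item {\rm(``Semisimplicity'')} The module $X_K$ is torsion, and $\mathfrak P\cdot(X_K)_{\mathfrak P}=0$ for every height one prime $\mathfrak P\neq(p)$ of $\Z_p[[\Gamma']]$.
\item Assume that $K/k$ is Galois of degree prime to $p$, and that the irreducible representations $\rho$ of $\Gal(K/k)$ are realized on lattices $T_\rho$ over $O$. Then $X_K\otimes O$ and $A_K\otimes O$ are pseudo-isomorphic, up to the involution of $\Lambda$, to
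$$\bigoplus_\rho\fX(T_\rho)^{\dim\rho}\qquad\text{and}\qquad\bigoplus_\rho\fA(T_\rho)^{\dim\rho},$$
whose summands are described by Theorem \ref{structure}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{compare}, we may replace $X_K$ and $A_K$ with $\fX(T_K)$ and $\fA(T_K)$. Choose $O$ so that $T_K\otimes O[1/p]$ is a sum of absolutely irreducible representations, and choose a lattice $T_i$ in each isomorphism class which occurs. Since $O[[\Gamma']]$ is finite and faithfully flat over $\Z_p[[\Gamma']]$, the claims can be checked over $O$.

In (1), the Galois closure of $K/k$ is also tame at $\infty$, so Theorem \ref{mu} applies. In (2), the group $D_\infty$ acts trivially on $T_K$, so Theorem \ref{pseudonull} applies.

For (3), let $\mathfrak P\neq(\varpi)$ be a height one prime of $O[[\Gamma']]$. By Remark \ref{functorial}, the localization of $\fX(T_K\otimes O)$ at $\mathfrak P$ is a direct sum of modules $\fX(T_i)_{\mathfrak P}$. The length of $\fX(T_i)_{\mathfrak P}$ is the order of $\Theta(T_i)$ at $\mathfrak P$. By Theorem \ref{squarefree}, this is at most $1$.

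Part (4) follows from the decomposition $O[\Gal(K/k)]\simeq\bigoplus_\rho T_\rho^{\dim\rho}$.
\end{proof}

\begin{remark}\label{wild}{\rm
Tameness cannot be omitted from (1). Let $K/k$ be cyclic of degree $p$ and ramified at $\infty$. The augmentation $T_K/pT_K\to\F_p$ maps the stalk at $\infty$ to zero. For the induced stalks on $\F_p$, the group $H^1(\sC(\overline\Lambda))$ contains $\overline\Lambda$, because $\infty$ splits completely in the tower. By Lemma \ref{matrix}, $H^2(\sC(\overline\Lambda))$ is then not torsion. Since $H^2$ is right exact, $p\mid\Theta(T_K)$ at every level. This is the mechanism of Iwasawa's examples \cite{Iw} with $\mu>0$.}
\end{remark}

\begin{remark}{\rm
Part (1) also gives single $\Z_p$--extensions with $\mu=0$. Indeed, a nonzero element of $\F_p[[\Gamma']]$ stays nonzero under all surjections $\Gamma'\to\Z_p$ outside finitely many hyperplanes (see \cite{Mo}).}
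\end{remark}

\subsection{\bf $p$--adic $L$--functions.}
For a representation $T$, consider the Euler product
$$L(T,u):=\prod_{v\neq\p}{\det}_\Lambda\big(1-\Fr_v^{-1}u^{\deg v}\mid T^{I_v}\otimes_O\Lambda\big)^{-1}\in\Lambda[[u]],$$
where degrees are taken over $\F_p$. When $T$ is a character of finite order, this is the Stickelberger series of the tower.

The proof of Lemma \ref{matrix} shows that the cohomology of $\cF(\Lambda)$ on $C\otimes\overline\F_p$ is a single free $\Lambda$--module $H$, in degree $1$. For abelian covers this is dual to the projectivity theorem of \cite{GP}. The theorem of Emerton and Kisin \cite{EK} says that
$$L(T,u)\big/{\det}_\Lambda(1-\Fr^{-1}u\mid H)\in1+\m\,\Lambda\langle u\rangle,$$
where $\Lambda\langle u\rangle$ is the $\m$--adic completion of $\Lambda[u]$. So the {\it $p$--adic $L$--function} $L(T):=L(T,1)\in\Lambda$ is defined. The complex $H\overset{1-\Fr^{-1}}\longrightarrow H$, in degrees $1$ and $2$, is quasi-isomorphic to the one in Lemma \ref{matrix}. Hence $L(T)$ is a unit times $\Theta(T)$, and Theorems \ref{structure}, \ref{mu} and \ref{squarefree} give the following.

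\begin{corollary}\label{Lfunctions}
Let $K/k$ be a finite Galois extension. Let $T_1,\dots,T_m$ be $O$--lattices in its distinct absolutely irreducible representations. The following hold at all large levels.
\begin{enumerate}
\item The elements $L(T_i)$ are nonzero, square-free and pairwise coprime in $\Lambda[1/p]$.
\item If $K/k$ is tamely ramified at $\infty$, then no $L(T_i)$ is divisible by $\varpi$.
\item If $p\nmid[K:k]$, then each $L(T_i)$ is a unit or is irreducible in $\Lambda$.
\end{enumerate}
\end{corollary}

\end{document}
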